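\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Id}{{\rm Id}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Null geodesics on an ellipsoid: a closure theorem for every light cone, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Genin, Khesin and Tabachnikov proved that the null geodesics on an ellipsoid in three-dimensional Minkowski space are either all closed or all non-closed. We extend this theorem to every dimension, to every signature, and to light cones that are not quadratic. In dimension three, closure occurs exactly when the solid angle of the light cone, measured by the ellipsoid, is a rational multiple of $\pi$. We also prove the converse: in every dimension and signature, an ovaloid that satisfies the closure theorem for all pseudo-Euclidean metrics is an ellipsoid. In dimension three we prove a local converse, which uses only small perturbations of one cone.
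\end{abstract}

\section{Introduction} \label{intro}

Closure theorems of Poncelet type usually involve two quadrics. An example was found by Genin, Khesin and Tabachnikov \cite{GKT}, the quadrics being the light cone of the metric $dx^2+dy^2-dz^2$ and the ellipsoid
\begin{equation} \label{triell}
\frac{x^2}{a}+\frac{y^2}{b}+\frac{z^2}{c}=1.
\end{equation}
The induced metric is Lorentzian in a belt between two curves, the tropics. A null geodesic that reaches a tropic is continued by the other null geodesic ending at the same point, and so it oscillates across the belt. By Theorem 5.1 of \cite{GKT}, if one such curve is closed then all of them are. The proof uses pseudo-confocal quadrics and the integrability of the geodesic flow. Problem 5.2 of \cite{GKT}, repeated in \cite{Ta1}, asks for the closure condition on $a,b,c$.

The closest related results are as follows.
\begin{enumerate}
\item The tangent lines of a generic null geodesic on an ellipsoid in $n$-dimensional pseudo-Euclidean space touch $n-3$ fixed pseudo-confocal quadrics, the caustics (Khesin and Tabachnikov \cite{KT}). B. and V. Jovanovi\'c \cite{JJ} gave a Lax representation of the flow away from the tropic.
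\item Poncelet theorems for {\it billiards} inside such ellipsoids are proved in \cite{DR1,JJ}, and Cayley-type conditions in \cite{DR1,DR2}. Dragovi\'c and Radnovi\'c remark in \cite{DR2} that conditions for null geodesics on (\ref{triell}) can be obtained from theirs by passing to a limit.
\item Garcia and W\"ustholz related closure problems for curves on a triaxial ellipsoid to periods of elliptic and abelian integrals, see \cite{Wu}.
\item The converse question was raised for plane ovals in \cite{GKT}; partial results are in \cite{GKT,Ta2}.
\end{enumerate}

We show that only one of the two quadrics matters. The light cone may be any smooth strictly convex cone, whereas the ellipsoid cannot be replaced by any other ovaloid.

In Section \ref{null} we continue null geodesics through the tropic, in all dimensions. In Section \ref{Poncelet} we show that the null geodesics of an ellipsoid are the spherical involutes of the geodesics on the hypersurface cut out on the unit sphere by the dual light cone. Thus they come in one-parameter families of parallel curves, and {\it if one member of a family closes up then so do all the others}. For $n=3$ there is a single family, and it closes up exactly when the solid angle of the cone is commensurable with $\pi$. This contains the theorem of \cite{GKT} and gives its closure condition explicitly.

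In Section \ref{caustics} we take a quadratic cone of any signature and prove that {\it closure depends only on the caustics}. We also list the ellipsoids of higher dimension all of whose null geodesics are closed.

Section \ref{rig} contains the converse: {\it an ovaloid other than an ellipsoid has an isolated closed null geodesic for a non-empty open set of metrics of each indefinite signature}. Finally, in Section \ref{local} we prove for $n=3$ that {\it the closure theorem holds for all convex cones close to a given one if and only if the surface coincides with an ellipsoid near the belt}.

\section{Describing the null geodesics} \label{null}

\subsection{Light cones}

Throughout, $n\ge3$ and smooth means $C^\infty$. We identify vectors and covectors in $\R^n$ by an auxiliary Euclidean product, denoted by a dot. An {\it ovaloid} $S$ is a smooth closed convex hypersurface with positive principal curvatures. Its outer unit normal $N$ determines the point $x\in S$, and the shape operator $W=dN$ is positive definite on $N^\perp$.

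A {\it light cone} $K$ is a cone of one of the following two kinds. A {\it quadratic} cone is the null cone of a non-degenerate indefinite metric $Gv\cdot v$. A {\it convex} cone is the union of the lines joining the origin to the points of an ovaloid that lies in an affine hyperplane not containing the origin. For $n=3$, quadratic cones are convex.

The dual cone $K^*$ consists of the covectors whose kernels are tangent to $K$. It is of the same kind as $K$; in the quadratic case its equation is $B\xi\cdot\xi=0$ with $B=G^{-1}$. Let $\Sigma$ be the intersection of $K^*$ with the unit sphere. A unit normal $\nu(\xi)$ to $K^*$ spans the line along which $\xi^\perp$ touches $K$, and $\pm\nu$ determines $\pm\xi\in\Sigma$. The {\it tropic} is the set of points of $S$ where $N\in\Sigma$.

A {\it null arc} is a regular curve $x(t)$ on $S$, along with a covector $p(t)\in K^*$ not collinear with $N$, such that
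\begin{equation} \label{Ham}
\dot x\parallel\nu(p),\qquad \dot p\parallel N(x).
\end{equation}
These are Hamilton's equations for a particle of zero energy constrained to $S$, the Hamiltonian being a defining function of $K^*$. In the quadratic case one can reparameterize so that $p=G\dot x$, and (\ref{Ham}) becomes the usual equation $G\ddot x\parallel N$ of a null geodesic.

\subsection{Passing through the tropic}

For a unit tangent vector $\tau$ to $\Sigma$ at $\xi$, let $\kappa=-d\nu(\tau)\cdot\tau$ be the normal curvature. The phase space $P$ consists of the triples $(\xi,\tau,\ph)$ with $\kappa\ne0$ and $\ph\in\R/2\pi\Z$; it is an orientable manifold. Set
\begin{equation} \label{frame}
N=\xi\cos\ph-\tau\sin\ph,\qquad \bar N=\xi\sin\ph+\tau\cos\ph,\qquad w=\frac{\kappa\,W\nu}{W\nu\cdot\nu},
\end{equation}
where $W$ is taken at the point $x\in S$ with normal $N$. Let $\Pi$ be the oriented plane spanned by $\xi$ and $\tau$.

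\begin{proposition} \label{flow}
The equations
\begin{equation} \label{sys}
\xi'=\tau,\qquad \tau'=-\xi+w-(w\cdot\bar N)\bar N,\qquad \ph'=1+(w\cdot\bar N)\sin\ph
\end{equation}
define a complete smooth flow on $P$, whose trajectories do not depend on the Euclidean structure. Along a trajectory,
\begin{equation} \label{vel}
x'=-\frac{\kappa\sin\ph}{W\nu\cdot\nu}\,\nu,
\end{equation}
and $x$ is on the tropic exactly when $\sin\ph=0$. The null arcs are the pieces of the curves $x(s)$ on which $\sin\ph\neq0$.
\end{proposition}

\proof
Consider a null arc and put $\xi=p/|p|$. Since $N\cdot\nu=0$ and $\dot N\cdot\nu=W\dot x\cdot\nu\ne0$, we have $\dot\nu\neq0$, hence $\dot\xi\ne0$. Let $s$ be the arc length along $\xi$, and $\tau=\xi'$. By (\ref{Ham}), $N$ has the form (\ref{frame}) with $\sin\ph\ne0$. Write $\tau'=-\xi+\mu$, so that $\mu\perp\Pi$ and $\mu\cdot\nu=\kappa$. Then
$$
N'=(1-\ph')\bar N-\mu\sin\ph .
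$$
The condition $x'\parallel\nu$ says that $N'\parallel W\nu$. Taking the dot product with $\nu$, we rewrite it as $N'=-w\sin\ph$. This is (\ref{vel}), so $\kappa\ne0$, and the components along $\bar N$ and $\Pi^\perp$ give (\ref{sys}). Conversely, (\ref{sys}) implies (\ref{vel}), and where $\sin\ph\ne0$ the covector $p=r\xi$ with $r'=-r\cot\ph$ satisfies (\ref{Ham}).

The vector field (\ref{sys}) is smooth on the compact manifold of all triples. In the convex case $\kappa$ never vanishes. In the quadratic case $\kappa=0$ means that $\Pi\subset K^*$, and then the solution runs along the great circle in $\Pi$. Hence $P$ is invariant. If $\kappa\ne0$ then $\Pi\cap K^*=\R\xi$, which gives the statement on the tropic.

Finally, a triple encodes affine data: a ray in $K^*$, an oriented plane tangent to $K^*$ along it, and a ray in this plane. The direction of (\ref{sys}) is determined by (\ref{Ham}) where $\sin\ph\ne0$, and hence everywhere by continuity.
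\proofend

From now on, a {\it null geodesic} is the whole curve $x(s)$, $s\in\R$. On the tropic $\ph'=1$ and the velocity (\ref{vel}) changes sign; we call this a {\it reflection}. The antipodal triple $(-\xi,-\tau,\ph+\pi)$ gives the same null geodesic as $(\xi,\tau,\ph)$, and $(\xi,-\tau,-\ph)$ gives the reversed one. For $n=3$, up to these two symmetries, there is only one triple over a point of the tropic. So the reflection interchanges the two null arcs ending there, as in \cite{GKT}.

A null geodesic is {\it closed} if the trajectory in $P$ is periodic. It {\it closes after $m$ reflections} if the triple returns to itself, or to its antipode, after $m$ passages through the tropic. A closed null geodesic is {\it non-degenerate} if $1$ is not an eigenvalue of the linearized Poincar\'e map. It is then isolated among periodic trajectories of nearby period, and it survives small perturbations of the cone.

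\subsection{Dimension three: a connection} \label{conn}

Let $n=3$. For a unit vector $\nu$, let $\Gamma_\nu=\{x\in S: N(x)\cdot\nu=0\}$ be the shadow boundary. These curves are the fibers of a circle bundle over the unit sphere. The condition $dx\parallel\nu$, that is,
\begin{equation} \label{transport}
dx=-\frac{N\cdot d\nu}{W\nu\cdot\nu}\,\nu,
\end{equation}
defines a smooth, generally non-linear, connection in this bundle. It depends on $S$ only.

By (\ref{vel}), the null geodesics are the horizontal lifts of the closed curve in which a nappe of $K$ meets the sphere. The holonomy $H$ along this curve is a circle diffeomorphism, and it is a Poincar\'e map of (\ref{sys}). Closed null geodesics correspond to periodic points of $H$.

\section{Closure theorem for an arbitrary light cone} \label{Poncelet}

Call two null geodesics {\it parallel} if they have the same curve $\xi(s)$, so that their tangent lines at corresponding points are parallel.

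\begin{theorem} \label{main}
Let $S\subset\R^n$ be an ellipsoid and $K$ any light cone. Choose the origin and the Euclidean structure so that $S$ is the unit sphere.
\begin{enumerate}
\item The null geodesics on $S$ are the curves
$$
x(s)=\xi(s)\cos(s-s_0)-\xi'(s)\sin(s-s_0),\qquad s_0\in\R/2\pi\Z,
$$
where $\xi(s)$ is a unit speed geodesic of $\Sigma$ other than a great circle.
\item Such a curve closes after $m$ reflections if and only if
\begin{equation} \label{close}
\xi(s+m\pi)=(-1)^m\xi(s)\quad\mbox{for all } s.
\end{equation}
Hence, if a null geodesic closes after $m$ reflections, then so does every member of the one-parameter family of null geodesics parallel to it.
\item Let $n=3$, and let $\Omega$ be the solid angle of a nappe of $K$. If $m$ is even and $m\pi$ is a multiple of $2\pi-\Omega$, then all null geodesics close after $m$ reflections. Otherwise none does.
\end{enumerate}
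\end{theorem}

\proof
On the unit sphere $N=x$ and $W=\Id$. Therefore $w=\kappa\nu$ is orthogonal to $\bar N$, and (\ref{sys}) splits:
$$
\xi''=-\xi+\kappa\nu,\qquad \ph'=1.
$$
The first equation is that of the geodesics on $\Sigma$, and the second gives $\ph=s-s_0$. Reflections occur at intervals of length $\pi$. After $m$ of them, $\ph$ has the value of the initial triple if $m$ is even, and of its antipode if $m$ is odd. This gives (\ref{close}), a condition that does not involve $s_0$.

For $n=3$, $\Sigma$ consists of two disjoint antipodal closed curves, and $\xi(s)$ traverses one of them. If $L$ is its length, (\ref{close}) means that $m$ is even and $m\pi\in L\Z$. This curve is polar to the curve cut out by a nappe of $K$, so $L$ is the total geodesic curvature of the latter. By the Gauss-Bonnet theorem, $L=2\pi-\Omega$.
\proofend

\begin{remark}
{\rm For the unit sphere in $\R^3$, equation (\ref{transport}) is the Levi-Civita transport of the vector $x$ along the curve $\nu$. Thus $H$ is the rotation through $\Omega$. For a circular cone, the first statement of the theorem is the classical fact that the curves of constant slope on a sphere are involutes of circles.}
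\end{remark}

Return to the ellipsoid (\ref{triell}). Following \cite{GKT}, let $T$ be the map of the equator obtained by going along a null geodesic to the Northern tropic and back to the equator.

\begin{corollary} \label{Cayley}
The orbits of $T$ close after $k$ iterations and $r$ turns around the $z$-axis if and only if
\begin{equation} \label{length}
L(a,b,c):=\int_0^{2\pi}\sqrt{\frac{a\sin^2t+b\cos^2t}{c+a\sin^2t+b\cos^2t}}\ dt=\frac{2\pi k}{k+2r}.
\end{equation}
For any $a,b>0$ and positive integers $k,r$, this holds for exactly one $c>0$.
\end{corollary}

\proof
When the ellipsoid is made the unit sphere, $K$ becomes the cone $ax^2+by^2=cz^2$. At its point $(\sin\theta\sin t,\sin\theta\cos t,\cos\theta)$ with $\theta<\pi/2$, the integrand in (\ref{length}) equals $\cos\theta$. Since $\Omega=\int(1-\cos\theta)\,dt$, the integral is $L=2\pi-\Omega$.

Let $\xi(s)$ go counterclockwise around the $z$-axis. As $\nu$ is never horizontal, $x$ is never vertical, and the longitude of $x$ is a circle-valued function of $(s,\ph)\in\R/L\Z\times\R/2\pi\Z$. By (\ref{frame}), it has degree $1$ in $s$ and degree $-1$ in $\ph$. So along a null geodesic the longitude is $2\pi s/L-s+O(1)$.

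Between two reflections $z$ is monotone, $s$ grows by $\pi$, and the equator is crossed once. By the symmetry $z\mapsto-z$, the successive crossings form an orbit of $T$. Hence the rotation number of $T$ is $\pi/L-1/2$. An orbit of the required kind exists if and only if this number is $r/k$, and then all orbits are such by Theorem \ref{main}. Finally, $L$ decreases from $2\pi$ to $0$ as $c$ increases from $0$ to $\infty$.
\proofend

The integrand in (\ref{length}) is the invariant density found in \cite{GKT}.

\section{Quadratic cones and caustics} \label{caustics}

For a quadratic cone and $n\geq4$, closure spreads to a larger family. Consider the metric $\sum\eps_i\,dx_i^2$, $\eps_i=\pm1$, and the pseudo-confocal quadrics
$$
M_\lambda:\quad \sum\frac{x_i^2}{a_i-\eps_i\lambda}=1,\qquad a_i>0.
$$
Every ellipsoid in pseudo-Euclidean space is $M_0$ in suitable coordinates. Put $\alpha_i=\eps_ia_i$. Tangency is understood projectively.

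\begin{theorem} \label{caust}
Let the numbers $\alpha_1,\dots,\alpha_n,0,\lambda_1,\dots,\lambda_{n-3}$ be distinct. If a null geodesic on $M_0$ whose tangent lines touch $M_{\lambda_1},\dots,M_{\lambda_{n-3}}$ closes after $m$ reflections, then so does every null geodesic with these caustics.
\end{theorem}

\proof
Make $M_0$ the unit sphere. Then $G={\rm diag}(\alpha_i)$, and $M_\lambda$ is given by $(\Id-\lambda B)^{-1}x\cdot x=1$. Let $G_\Pi$ be the restriction of the quadratic form $G$ to $\Pi^\perp$. Since $G\nu\parallel\xi$, the vector $\nu$ is an eigenvector of $G_\Pi$ with eigenvalue $\lambda_0=0$. As in Moser's treatment of the Chasles theorem \cite{Mo}, the caustics will be given by the other eigenvalues.

Let $x$ be off the tropic, so that $x$ and $\xi$ span $\Pi$, and let $\lambda\ne0,\alpha_i$. The line $x+\R\nu$ touches $M_\lambda$ if and only if it contains the pole of a hyperplane passing through it. This means that, for some non-zero $\eta\perp\nu$,
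$$
(\Id-\lambda B)\eta\in(\eta\cdot x)x+\R\nu .
$$
For $u=B\eta$ these conditions read: $u\perp\Pi$ and $(G-\lambda)u\in{\rm span}(x,\nu)$. Adding a multiple of $\nu$ to $u$ turns a non-zero solution into a non-zero solution of $u\perp\Pi$, $(G-\lambda)u\in\Pi$, and conversely. So the line touches $M_\lambda$ exactly when $\lambda$ is an eigenvalue of $G_\Pi$.

Let $\Lambda$ be the compact set of oriented planes $\Pi$ for which $G_\Pi$ has the eigenvalues $\lambda_0,\dots,\lambda_{n-3}$. Such a plane determines $\pm\nu$, and hence $\pm(\xi,\tau)$. Moreover $\kappa\ne0$, since otherwise $B\Pi$ would be a two-dimensional kernel of $G_\Pi$.

The Grassmannian of oriented planes has the symplectic form $\sum dx_i\wedge dy_i$, where $(x,y)$ is a positive orthonormal basis of $\Pi$. Let $u_j$ be unit eigenvectors of $G_\Pi$ and $v_j=(G-\lambda_j)u_j\in\Pi$; note that $v_j\ne0$. Regard $\lambda_j$ as a function of $\Pi$ near $\Lambda$. Taking $x=v_j/|v_j|$, we find $d\lambda_j=-2|v_j|\,u_j\cdot dx$. So the Hamiltonian field of $\lambda_j$ turns $\Pi$ about $v_j$ in the direction $\pm u_j$. The vectors $u_j$ are orthogonal, hence the functions $\lambda_j$ are independent and Poisson commute. By the Arnold-Liouville theorem, $\Lambda$ is a union of tori on which the flow of $\lambda_0$ is linear. This flow turns $\Pi$ about $\xi$ in the direction $\pm\nu$, so it is a reparameterization of the geodesic flow of $\Sigma/\pm1$.

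Suppose (\ref{close}) holds for one geodesic. Then its whole torus is filled by a smooth family of closed geodesics of $\Sigma/\pm1$. They are homotopic, and they have equal lengths by the first variation formula. Thus (\ref{close}) holds on this torus. It remains to show that the coordinate reflections, which are isometries of $\Sigma$, permute the tori transitively.

Number the $\alpha_i$ increasingly, and let $l_1<\dots<l_{n-2}$ be the numbers $\lambda_j$, with $l_0=-\infty$, $l_{n-1}=\infty$. Let $(x,y)$ be an orthonormal basis of a plane in $\Lambda$. By interlacing, the $k$-th eigenvalue $\mu_k$ of $G$ on $x^\perp$ lies in
$$
I_k=[\alpha_k,\alpha_{k+1}]\cap[l_{k-1},l_k],\qquad k=1,\dots,n-1,
$$
and these segments are disjoint. Conversely, the bases corresponding to a point $\mu$ of the box $\prod I_k$ are given by the standard formulas
$$
x_i^2=\frac{\prod_k(\alpha_i-\mu_k)}{\prod_{j\ne i}(\alpha_i-\alpha_j)},\qquad
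y_k^2=\frac{\prod_j(\mu_k-l_j)}{\prod_{j\ne k}(\mu_k-\mu_j)},
$$
where $y_k$ are the coordinates of $y$ in an orthonormal eigenbasis of $x^\perp$. Using reflections, assume that all $x_i\ge0$, and choose the eigenbasis continuously over the box. Each choice of signs of the $y_k$ then gives a connected set of bases. To compare two choices that differ in the $k$-th sign, move $\mu_k$ to an end of $I_k$. If this end is some $l_j$, then $y_k=0$ and the two sets meet. If it is some $\alpha_i$, then $x_i=0$ and the $k$-th eigenvector lies on the $i$-th axis, so the $i$-th reflection takes a point of one set to a point of the other. Transitivity follows.
\proofend

The next result shows that for $n\ge4$ some restriction, such as being parallel or having the same caustics, is necessary.

\begin{proposition}
Let $n\ge4$. All null geodesics on $M_0$ are closed if and only if, after renumbering, $\eps_1=\dots=\eps_{n-1}=-\eps_n$, $a_1=\dots=a_{n-1}$, and $\sqrt{a_1/(a_1+a_n)}$ is rational.
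\end{proposition}

\proof
By Theorem \ref{main}, the property means that all geodesics of $\Sigma$ are closed, with lengths in $\pi\Q$. Assume this. The sections of $\Sigma$ by coordinate subspaces are totally geodesic. If both signs occur at least twice among the $\eps_i$, one such section is a 2-torus, and a torus has non-closed geodesics \cite{Be}. So we may assume that $\eps_n$ is the only exceptional sign.

The section with coordinates $x_i,x_j,x_k,x_n$ consists of two 2-spheres. If all geodesics on a 2-sphere are closed, they have the same length \cite{GG}. Hence $L(a_i,a_k,a_n)=L(a_j,a_k,a_n)$, and $a_i=a_j$ since $L$ is increasing in its first argument. Finally, when $a_1=\dots=a_{n-1}$, the components of $\Sigma$ are round spheres of radius $\sqrt{a_1/(a_1+a_n)}$, and both implications follow.
\proofend

\section{Rigidity of ellipsoids} \label{rig}

By Theorem \ref{main}, a closed null geodesic on an ellipsoid is never isolated. This property is characteristic, even if one uses only quadratic cones of one signature.

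\begin{theorem} \label{converse}
Let $S\subset\R^n$, $n\ge3$, be an ovaloid that is not an ellipsoid. For every indefinite signature, there is a non-empty open set of pseudo-Euclidean metrics of this signature for which $S$ has a non-degenerate closed null geodesic.
\end{theorem}

We shall find a non-degenerate orbit in a plane projection of $S$ and lift it one dimension at a time. By a projection of $S$ we mean the boundary of its orthogonal projection to a subspace. It is again an ovaloid, and its support function is the restriction of the support function $h$ of $S$.

\subsection{Plane projections}

The chords of an oval $\gamma$ in a direction $u$ define an involution $f_u$ of $\gamma$. Put $T_{u,v}=f_v\circ f_u$.

\begin{lemma} \label{plane}
If $S$ is not an ellipsoid then, for some plane projection $\gamma$ and directions $u\ne v$, the map $T_{u,v}^2$ has a fixed point at which its derivative is not $1$.
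\end{lemma}

\proof
Assume the contrary; this assumption is affinely invariant. The direction of a chord is a smooth function of its end points with positive partial derivatives. Hence $\partial_vT_{u,v}^2>0$, and near a fixed point the equation $T^2_{u,v}(t)=t$ defines a function $v(t)$. By assumption $v'\equiv0$. So the set of fixed points of $T_{u,v}^2$ is open as well as closed. If it is non-empty, then $f_u$ and $f_v$ commute.

The next step is taken from \cite{GKT}. Given $v$, let $A,B$ be the fixed points of $f_v$, and let $u$ be the direction of $AB$. Then $T_{u,v}^2(A)=A$, so $f_u$ and $f_v$ commute. Thus $f_v$ interchanges the two fixed points of $f_u$, and the chord joining them has direction $v$.

Consider the norm $\|\xi\|=h(\xi)+h(-\xi)$. Its gradient at $\xi$ is the chord joining the points of $S$ with normals $\pm\xi/|\xi|$. Applied to the plane spanned by $\xi$ and $\eta$, the previous paragraph says that if the derivative of the norm at $\xi$ vanishes on $\eta$, then the derivative at $\eta$ vanishes on $\xi$. In other words, Birkhoff orthogonality is symmetric. In dimension at least three, such a norm is Euclidean (Blaschke, Birkhoff; see \cite{Ja}). After a linear transformation, $S$ has constant width $2$.

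Now $u\perp v$. Let $\rho(\theta)$ be the radius of curvature of $\gamma$ as a function of the direction of the normal, so that $\rho(\theta+\pi)=2-\rho(\theta)$. Take Cartesian coordinates $(X,Y)$ with $A=(1,0)$ and $B=(-1,0)$, and let $\rho,\rho'$ denote the values at $A$. Near $A$,
$$
1-X=\frac{Y^2}{2\rho}-\frac{\rho'Y^3}{6\rho^3}+O(Y^4).
$$
From this and the similar expansion at $B$, the involution $f_v$ is given near $A$ and near $B$, respectively, by
$$
Y\mapsto-Y+\frac{\rho'}{3\rho^2}Y^2+O(Y^3),\qquad Y\mapsto-Y+\frac{\rho'}{3(2-\rho)^2}Y^2+O(Y^3).
$$
These germs coincide, because $f_u$ preserves $Y$ and commutes with $f_v$. Hence $\rho'(\rho-1)=0$ for all $\theta$. So $\rho$ is constant, and $\gamma$ is a unit circle. Then $h(\xi)-|\xi|$ is linear on every plane, hence linear, and $S$ is a sphere, a contradiction.
\proofend

\begin{lemma} \label{three}
If an ovaloid in $\R^3$ has a plane projection as in Lemma \ref{plane}, then it has a non-degenerate closed null geodesic for some quadratic cone.
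\end{lemma}

\proof
Regard $u,v$ as unit vectors, let $\zeta$ be the unit normal to their plane, and identify $\Gamma_\zeta=\Gamma_{-\zeta}$ with $\gamma$. Let $\nu$ move from $\zeta$ to $-\zeta$ along the half of a great circle through $u$. By (\ref{transport}), $x$ stays in a plane parallel to $\zeta$ and $u$. It moves along this plane section from one point with tangent direction $\zeta$ to the other. So the transport is $f_u$, and the holonomy around the lune bounded by the half-circles through $u$ and $v$ is $T_{u,v}$.

In the basis $u,v,\zeta$, consider the cones $XY=\delta^2Z^2$, $X,Y\ge0$. Parameterize their spherical curves with constant speed, starting at $u$. As $\delta\to0$, these convex curves converge to the boundary of the lune. Their velocities are bounded and converge away from the two vertices, hence in $L^1$. By Gronwall's inequality, applied to (\ref{transport}) and to its linearization, the holonomies converge in $C^1$ to a map smoothly conjugate to $T_{u,v}$. The non-degenerate periodic point persists for small $\delta$.
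\proofend

\subsection{Raising the dimension}

We need a fact about slow-fast systems.

\begin{lemma} \label{slowfast}
Consider a smooth system $u'=\Phi(u,Y,\eps)$, $\eps Y'=\Psi(u,Y,\eps)$, with $u$ in an orientable manifold and $Y$ near $0\in\R^2$. Assume that
$$
\Psi(u,0,0)=0,\qquad \Psi_Y(u,0,0)=\begin{pmatrix}0&1\\-a(u)&0\end{pmatrix},\qquad a(u)\ne0.
$$
If the reduced system $u'=\Phi(u,0,0)$ has a non-degenerate periodic orbit, then the full system has a non-degenerate periodic orbit near it for a sequence of positive values $\eps\to0$.
\end{lemma}

\proof
If $a<0$ along the orbit, the manifold $Y=0$ is normally hyperbolic there. By Fenichel's theorem \cite{Fe}, it persists as a locally invariant normally hyperbolic manifold, and the vector field on it converges in $C^1$ to the reduced one. The orbit persists, and its two additional multipliers are off the unit circle.

Let $a>0$. Choose coordinates $(t,u)\in\R/\Z\times\R^d$ in which the orbit is $u=0$, take $t$ as time, and replace $Y$ by the complex variable $\sqrt a\,Y_1-iY_2$. Keeping the notation, we get a system, periodic in $t$, with
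$$
\Phi(t,0,0,0)=0,\qquad \Psi(t,u,0,0)=0,\qquad \Psi_Y(t,0,0,0)=i\omega(t),\quad\omega>0.
$$
It has a formal periodic solution in positive powers of $\eps$. Indeed, at each order the coefficient of $Y$ is found by dividing by $i\omega$. Then the coefficient of $u$ is found from a linear equation $\dot u=\Phi_uu+f(t)$, whose monodromy $M$ has no eigenvalue $1$.

Let $(u_*,Y_*)$ be this solution truncated after $\eps^3$, and put $u=u_*+\eps^2U$, $Y=Y_*+\eps^2V$. Since $\Psi_u(t,0,0,0)=0$, Taylor's formula gives
$$
\dot U=\Phi_uU+\Phi_YV+O(\eps),\qquad \dot V=\frac{i\omega}{\eps}V+CV+DU+O(\eps).
$$
Here $\Phi_u,\Phi_Y,C,D$ are real-linear maps depending only on $t$, and the remainders, with their derivatives in $U,V$, are $O(\eps)$ on bounded sets.

Substitute $V=e^{i\Theta(t)/\eps}\tilde V$, where $\Theta(t)=\int_0^t\omega$. The coefficients of the linear terms become bounded. By the Riemann-Lebesgue lemma, they converge weakly to those of the system $\dot U=\Phi_uU$, $\dot{\tilde V}=c(t)\tilde V$, where $c$ is the complex-linear part of $C$. Hence the fundamental matrices converge, and by Gronwall's inequality the time-one map in the variables $U,V$ differs from
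$$
(U,V)\mapsto\left(MU,\ e^{i\Theta(1)/\eps+\int_0^1c\,dt}\,V\right)
$$
by $o(1)$ in $C^1$ on the unit ball. Choose $\eps\to0$ so that this exponential is a negative number. Then the time-one maps converge to a linear map without eigenvalue $1$, so they have non-degenerate fixed points.
\proofend

\begin{lemma} \label{lift}
Let $n\ge4$, and let $S_0$ be the projection of $S$ to $\R^{n-1}$. Suppose that $S_0$ has a non-degenerate closed null geodesic for the metric with inverse matrix $B_0$. Then, for either sign $\sigma=\pm1$ and some $\eps>0$, so does $S$ for the metric with inverse matrix $B=B_0\oplus\sigma\eps^{-2}$.
\end{lemma}

\proof
Put $\xi=(\xi_0,\eps^2y)$ and $\tau=(\tau_0,\eps z)$. Then
$$
B\xi=(B_0\xi_0,\sigma y),\qquad w=-(B_0\tau_0\cdot\tau_0+\sigma z^2)\,\frac{WB\xi}{WB\xi\cdot B\xi}.
$$
The equations $|\xi|=|\tau|=1$, $\xi\cdot\tau=B\xi\cdot\xi=B\xi\cdot\tau=0$ of the phase space are smooth in $\eps$. At $\eps=0$ they become the equations of the phase space $P_0$ of $S_0$, which have independent differentials. Let $u$ be the image of $(\xi_0,\tau_0,\ph)$ under a fixed smooth retraction of a neighborhood of $P_0$ onto $P_0$. For bounded $y,z$ and small $\eps$, we can use $(u,y,z)$ as coordinates. System (\ref{sys}) becomes
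$$
u'=\Phi(u,y,z,\eps),\qquad \eps y'=z,\qquad \eps z'=w\cdot e_n+O(\eps),
$$
where $e_n$ is the last basis vector and the right hand sides are smooth at $\eps=0$.

Let $\eps=0$. Then $N\in\R^{n-1}$ depends only on $u$, and $e_n\perp N$. So
$$
WB\xi\cdot e_n=\sigma(We_n\cdot e_n)\,(y-y_0(u))
$$
for a smooth function $y_0$. Since $We_n\cdot e_n>0$ and $B_0\tau_0\cdot\tau_0\ne0$, the variable $Y=(y-y_0(u),z)$ satisfies the assumptions of Lemma \ref{slowfast}.

It remains to identify the reduced system. The operator $W^{-1}$ is the Hessian of $h$ on $N^\perp$. Therefore the inverse shape operator $W_0^{-1}$ of $S_0$ is the restriction of $W^{-1}$ to $\R^{n-1}\cap N^\perp$, followed by the projection. For $Y=0$, the vector $WB\xi$ lies in $\R^{n-1}$, and hence equals $W_0B_0\xi_0$. So $w$ coincides with the vector $w$ of $S_0$, and the reduced system is (\ref{sys}) for $S_0$.
\proofend

\paragraph{Proof of Theorem \ref{converse}.}
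Include the plane of Lemma \ref{plane} in a flag $\R^2\subset\R^3\subset\dots\subset\R^n$. Lemma \ref{three} applies to the projection of $S$ to $\R^3$, and its cone belongs to metrics of both signatures $(2,1)$ and $(1,2)$. Applying Lemma \ref{lift} $n-3$ times with suitable signs, we reach any indefinite signature. Non-degenerate orbits persist, so we obtain an open set of metrics.
\proofend

\section{Local rigidity in dimension three} \label{local}

The cones used in Section \ref{rig} are nearly degenerate. If non-quadratic cones are allowed, it is enough to perturb any one cone. Let $n=3$. The {\it belt} of $K$ is the closed annulus on $S$ swept by the null geodesics. We say that $K$ has the {\it Poncelet property} on $S$ if either all null geodesics are closed or none is.

\begin{theorem} \label{locthm}
Let $S\subset\R^3$ be an ovaloid and $K$ a convex cone. All convex cones in some $C^\infty$-neighborhood of $K$ have the Poncelet property on $S$ if and only if a neighborhood of the belt of $K$ in $S$ lies on an ellipsoid.
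\end{theorem}

In particular, on an analytic ovaloid other than an ellipsoid, the Poncelet property fails for a dense set of convex cones.

First we compute the curvature of the connection (\ref{transport}). Write $S$ locally as a graph $z=F(x,y)$ and a tangent direction as $(1,p,q)$, so that $q=F_x+pF_y$. Then $(x,y,p)$ are coordinates on the bundle, $(p,q)$ are coordinates on the base, and the connection is $dy=p\,dx$. Put
$$
E=\partial_x+p\,\partial_y,\qquad Q=E^2F\neq0,\qquad C=E^3F,\qquad \theta=y-px.
$$
In the coordinates $(p,q,\theta)$, the connection is $d\theta+x\,dp=0$, and
\begin{equation} \label{partial}
\partial_q=Q^{-1}E,\qquad \partial_\theta=\partial_y-q_yQ^{-1}E.
\end{equation}
The horizontal fields $\partial_q$ and $\partial_p-x\partial_\theta$ have commutator $-Q^{-1}\partial_\theta$. Thus the curvature, divided by the area form of the sphere, is a nowhere vanishing vertical field $R$. It equals $Q^{-1}\partial_\theta$ up to a factor depending on $(p,q)$.

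Let $\nu(s)$, $0\le s\le l$, be the spherical curve of $K$, now parameterized by its own arc length. Let $X(s)$ be the vector field on $\Gamma=\Gamma_{\nu(0)}$ obtained by transporting $R$ back from $\Gamma_{\nu(s)}$. Displace the curve in the normal direction by $tf(s)$, where $f$ is supported in $(0,l)$. The holonomy becomes $H\circ g_t$ and, by the usual variation formula, $g_t$ has initial velocity $X(f)=\int f(s)X(s)\,ds$ for the appropriate choice of the normal. For displacements supported on successive disjoint arcs, the corresponding maps $g_t$ are composed in this order.

\begin{lemma} \label{Lie}
If all cones near $K$ have the Poncelet property then, for every $s_*\in(0,l)$ and every point of $\Gamma$, the Taylor series at this point of the four fields $\partial_s^jX(s_*)$, $0\le j\le3$, are linearly dependent.
\end{lemma}

\proof
Take a non-zero $f_0\ge0$ supported in $(0,s_*)$, and let $g^0_t$ be the corresponding maps. They are strictly monotone in $t$ near $0$. In such a family the rotation number is continuous, and strictly monotone at irrational values \cite{KH}. So, after a small displacement, we may assume that $H$ has a periodic point. This changes the fields $X(s)$, for $s$ near $s_*$, only by a common diffeomorphism. By the Poncelet property, $H^k=\Id$ for some $k$.

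For a field $Z$ on $\Gamma$, put $\bar Z=\sum_{j=0}^{k-1}(H^j)^*Z$. If $g_t$ has initial velocity $Z$, then $(H\circ g_t)^k$ has initial velocity $\bar Z$. Choose a coordinate $\vartheta$ on $\Gamma$ with $\overline{X(f_0)}=\partial_\vartheta$, and identify fields with functions. In this coordinate $H$ is a translation. For a diffeomorphism $g$ near the identity, the implicit function theorem gives a unique small $t(g)$ such that the function
$$
\Delta(g)=(H\circ g\circ g^0_{t(g)})^k-\Id
$$
vanishes at $\vartheta=0$. By the Poncelet property, $\Delta(g)\equiv0$ whenever $g$ comes from a small displacement supported near $s_*$.

Given paths $g^i_t$ through the identity with initial velocities $Z_i$, set
$$
\Delta_m(Z_m,\dots,Z_1)=\partial_{t_1}\cdots\partial_{t_m}\Delta(g^m_{t_m}\circ\dots\circ g^1_{t_1})\big|_{t_1=\dots=t_m=0}.
$$
This is an iterated derivative of $\Delta$ along left-invariant vector fields. It depends only on the $Z_i$, and it is multilinear and continuous in them. Interchanging two adjacent arguments changes it by $\pm\Delta_{m-1}$, with these arguments replaced by their commutator.

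Taking displacements concentrated near points $s_1<\dots<s_m$ close to $s_*$, we get $\Delta_m(X(s_m),\dots,X(s_1))=0$. Differentiate in the $s_i$ and let them tend to $s_*$. We find that all $\Delta_m$ vanish on the fields $\partial_s^jX(s_*)$, $j\ge0$, taken in any order. Hence $\Delta_1$ vanishes on the Lie algebra $\mathfrak g$ generated by these fields. Since $\Delta_1(Z)=\bar Z-\bar Z(0)$,
\begin{equation} \label{const}
\bar Z\ \mbox{ is constant for every }\ Z\in\mathfrak g.
\end{equation}

Fix a point $\vartheta_0$, put $\vartheta_j=H^j(\vartheta_0)$, and write $X=X(s_*)$. We claim that a field $Z\in\mathfrak g$ vanishing to order at least $3$ at all $\vartheta_j$ has zero Taylor series at these points. Suppose not. The commutator with $X$ lowers a finite positive order of vanishing by one, so we may assume that $Z=c_j(\vartheta-\vartheta_j)^3+\dots$ with not all $c_j$ zero. Then
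$$
[[X,Z],Z]=3X(\vartheta_j)\,c_j^2\,(\vartheta-\vartheta_j)^4+\dots
$$
All $X(\vartheta_j)$ have the same sign, so the sum of these coefficients is not zero. This contradicts (\ref{const}).

Thus the Taylor series at $\vartheta_0$ of the fields in $\mathfrak g$ form a Lie algebra of dimension at most $3k$. We finish by Lie's classical argument. Let $d$ be the greatest order of vanishing of a non-zero series in this algebra. The order $d-1$ occurs too if $d\geq1$, and the commutator of such two series has order $2d-2$. So $d\le2$, and the dimension is at most $3$.
\proofend

\paragraph{Proof of Theorem \ref{locthm}.}
If a neighborhood of the belt lies on an ellipsoid, it contains the belts of nearby cones, and Theorem \ref{main} applies.

Conversely, assume the Poncelet property on an open set of cones containing $K$. Then Lemma \ref{Lie} applies to each of them, with any base point. Take a point of the belt and a null tangent direction $\nu_0$ there. For a germ of a curve through $\nu_0$ on the sphere, let $\nabla$ be the covariant derivative along it. The Wronskian $\det(\partial_\theta^i\nabla^jR)_{i,j=0}^3$ at the chosen point is a polynomial in the 3-jet of the curve. Its vanishing is not affected by reparameterizing the curve, or by multiplying $R$ by a non-vanishing function on the base. By Lemma \ref{Lie}, it vanishes on an open set of jets, hence on all jets. For the line $p=const$, we get
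\begin{equation} \label{Wr}
\det\left(\partial_\theta^i\partial_q^j\,Q^{-1}\right)_{i,j=0}^3=0.
\end{equation}
Fix $(x,y)$. Since the cone can be slightly rotated, (\ref{Wr}) holds for an interval of values of $p$. The left hand side is rational in $p$, so it vanishes identically.

By (\ref{partial}) and induction, $Q^{2i+2j+1}\partial_\theta^i\partial_q^jQ^{-1}$ is a polynomial in $p$, congruent modulo $Q$ to
$$
(-1)^j\,(2i+2j-1)!!\ q_y^i\,C^{i+j}.
$$
The numbers $(2i+2j-1)!!$ form the Gram matrix of $1,t^2,t^4,t^6$ for the Gaussian measure, so their determinant is not zero. Hence (\ref{Wr}) implies that $Q$ divides $q_y^6C^{12}$. The polynomial $Q=F_{xx}+2pF_{xy}+p^2F_{yy}$ is irreducible over $\R$, and $q_y=F_{xy}+pF_{yy}$ has degree one. So $Q$ divides $C$.

Thus, throughout the belt, the cubic form $d^3F$ is divisible by the quadratic form $d^2F$; that is, the Fubini-Pick form vanishes. By Maschke's theorem \cite{NS}, a connected surface of non-zero curvature with this property lies on a quadric. The belt is connected, has positive curvature, and contains points with opposite normals, so this quadric is an ellipsoid. Applying this to a slightly wider cone, we cover a neighborhood of the belt of $K$.
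\proofend

\begin{problem}
{\rm The proof of Theorem \ref{locthm} uses rotation numbers and non-quadratic perturbations. We do not know whether it has an analog for $n\ge4$, or whether small quadratic perturbations of a quadratic cone suffice.}
\end{problem}

\end{document}
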